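\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}

\title[Extraordinary and normal transitions]{Equivalence of the extraordinary and normal transitions for the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the near-critical Ising model on a half-space of $\Z^d$ whose wall is magnetized, either by an arbitrarily weak field (the normal transition) or spontaneously, through strong couplings (the extraordinary transition). We prove that in both cases, and in every dimension, all spin correlations far from the wall are asymptotically equal to those with plus boundary conditions, prefactors included. This confirms a prediction made by Bray and Moore in 1977. We also show that a magnetized hyperplane decouples the two half-spaces that it bounds, and that at the normal transition the magnetization of the wall is differentiable in the temperature.
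\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $\HH:=\Z^{d-1}\times\{0,1,\dots\}$ be the half-space with \emph{wall} $W:=\Z^{d-1}\times\{0\}$. We call $x_d$ the \emph{height} of a vertex $x$.

There are three classical ways to magnetize the wall of an Ising model on $\HH$. One can freeze its spins, apply a field to them, or couple them so strongly that they order before the bulk does. We ask whether a near-critical bulk can tell these apart from far away.

\subsection{Ising model with a magnetized wall.}

Let $\Lambda_n:=\{-n,\dots,n\}^d$. For $\beta>0$ and $J,h\ge0$, let $\av{\cdot}_{n,\beta,J,h}$ be the measure on configurations $\sigma\in\{\pm1\}^{\HH}$ equal to $+1$ outside $\Lambda_n$, with weights
\begin{equation}\label{eq:weight}
\exp\Big(\beta\sum_{xy\not\subset W}\sigma_x\sigma_y+J\sum_{xy\subset W}\sigma_x\sigma_y+h\sum_{x\in W\cap\Lambda_n}\sigma_x\Big).
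\end{equation}
The first two sums run over nearest-neighbour edges meeting $\Lambda_n$. Denote the limit as $n\to\infty$ by $\av{\cdot}_{\beta,J,h}$. Freezing the spins of $W$ to $+1$, that is, taking $h=\infty$, gives the \emph{plus wall} measure $\av{\cdot}^\oplus_\beta$. Write $\sigma_A:=\prod_{x\in A}\sigma_x$, and for $x$ at height $z$ introduce the \emph{profiles}
\[
m_{\beta,J,h}(z):=\av{\sigma_x}_{\beta,J,h},\qquad M_\beta(z):=\av{\sigma_x}^\oplus_\beta .
\]

Let $\beta_c$ be the critical point of $\Z^d$. We say that the wall $(J,h)$ is \emph{magnetized} if one of the following holds:
\begin{itemize}
\item[(N)] $h>0$;
\item[(E)] $h=0$ and $m_{\beta_0,J,0}(0)>0$ for some $\beta_0<\beta_c$.
\end{itemize}
Crossing $\beta_c$ is called the \emph{normal} transition in the first case and the \emph{extraordinary} transition in the second. For $d\ge3$, (E) holds for every $J$ above the \emph{special point}
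\[
J_{\rm sp}:=\lim_{\beta\uparrow\beta_c}\inf\{J:m_{\beta,J,0}(0)>0\},
\]
which is finite \cite{FP87,GLMX26}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and fix a magnetized wall $(J,h)$. For every $\eps\in(0,1)$ there exist $L,\delta>0$ such that, for $|\beta-\beta_c|\le\delta$ and every finite set $A$ of vertices of height at least $L$,
\[
(1-\eps)^{|A|}\,\av{\sigma_A}^\oplus_\beta\le\av{\sigma_A}_{\beta,J,h}\le\av{\sigma_A}^\oplus_\beta .
\]
\end{theorem}

The estimate is uniform in the positions of the points, and no relation is imposed between their heights and $\beta-\beta_c$. Hence any critical or near-critical scaling limit of spin correlations away from the wall that exists for one magnetized wall exists for all of them. The limit and the normalization are the same.

In the normal case, we obtain a non-asymptotic statement: weakening the field costs at most a translation of the wall.

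\begin{theorem}\label{thm:shift}
Let $\beta,h>0$, $J\ge0$ and $k\ge1$ satisfy $\beta M_\beta(k-1)\le\tanh\beta\,\tanh h$. Then, for every $z\ge0$,
\[
M_\beta(z+k)\le m_{\beta,J,h}(z)\le M_\beta(z).
\]
For each $h>0$, a single $k$ satisfies the hypothesis for all $\beta$ close enough to $\beta_c$.
\end{theorem}

This has a consequence for the wall itself. In the bulk, the susceptibility diverges at $\beta_c$ and the magnetization has infinite slope there. A wall in a field shows neither feature. Below, $\av{X;Y}:=\av{XY}-\av X\av Y$.

\begin{theorem}\label{thm:smooth}
Fix $h>0$ and $J\ge0$.
\begin{itemize}
\item[(i)] The sum $\sum_{x\in\HH}\av{\sigma_0;\sigma_x}_{\beta,J,h}$ is bounded for $\beta$ in a neighbourhood of $\beta_c$.
\item[(ii)] If $m_{\beta_c,J,0}(0)=0$, for instance if $J\le\beta_c$, then $\beta\mapsto m_{\beta,J,h}(0)$ is differentiable at $\beta_c$.
\end{itemize}
\end{theorem}

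\subsection{Defect hyperplanes and books.}

Let $\B_N$ be the graph made of $N$ copies of $\HH$, called \emph{pages}, with their walls identified. Thus $\B_1=\HH$, and $\B_2$ is $\Z^d$ with a distinguished hyperplane. The weights \eqref{eq:weight}, the profile and the conditions (N) and (E) make sense on $\B_N$, with $\Lambda_n$ standing for the union of the boxes of all pages. We add a superscript $N$ to the notation.

\begin{theorem}\label{thm:book}
Let $d\ge2$, $N\ge1$, and fix a magnetized wall $(J,h)$ of $\B_N$. For every $\eps\in(0,1)$ there exist $L,\delta>0$ such that the following holds for $|\beta-\beta_c|\le\delta$. If $A$ is a finite set of vertices of height at least $L$, and $A_u$ is its part in the $u$-th page, then
\[
(1-\eps)^{|A|}\prod_{u=1}^N\av{\sigma_{A_u}}^\oplus_\beta\le\av{\sigma_A}^N_{\beta,J,h}\le\prod_{u=1}^N\av{\sigma_{A_u}}^\oplus_\beta .
\]
\end{theorem}

In particular, an arbitrarily weak field on a hyperplane cuts the critical model on $\Z^d$ into two asymptotically independent halves. Theorem~\ref{thm:main} is the case $N=1$.

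\begin{remark}
If the wall has zero magnetization at $\beta_c$, then odd correlations vanish there and the conclusion fails. The only walls left undecided are those with $h=0$ that order at $\beta_c$ but at no smaller $\beta$.
\end{remark}

\subsection{Motivations from surface critical phenomena.}

Bray and Moore \cite{BM77} argued that all that matters at the extraordinary transition is that the wall is magnetized, so that it should be equivalent to the normal one. They also predicted that the singular part of the wall magnetization is of order $|\beta-\beta_c|^{2-\alpha}$, where $\alpha<1$ is the specific heat exponent. Burkhardt and Diehl \cite{BD94} supported both claims by exact transformations of the lattice model. The independence of the large-scale limit from the parameters of the wall is an input from the renormalization group; see \cite[Section~3.3]{Die97} for a review. The equivalence matters in practice, since it is the normal transition that is observed in the critical adsorption of fluids. More recently, Popov and Wang \cite{PW25} argued within conformal field theory that pinning defects of codimension one factorize.

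Theorem~\ref{thm:main} proves the equivalence for spin correlations, and Theorem~\ref{thm:book} proves the factorization for the magnetic defect of the Ising model. Theorem~\ref{thm:smooth}(ii) is the first qualitative consequence of the $2-\alpha$ law. We do not identify that exponent, and we do not prove differentiability in case (E).

The closest rigorous work is planar. The half-plane with a boundary field is exactly solvable \cite{MW67}. Duminil-Copin, Garban and Tassion \cite{DGT20} proved a factorization as in Theorem~\ref{thm:book} for $d=2$, $N=3$, $\beta=\beta_c$ and large $J$, a wall which orders only at $\beta_c$. They also sketched a proof that an i.i.d.\ set of plus spins acts as a plus wall in the critical half-plane, by analogy with a low-temperature result of Bodineau \cite{Bod06}. Their arguments use planarity and crossing estimates.

For $d\ge3$, the phase diagram was studied by Fr\"ohlich and Pfister \cite{FP87}. Ge, Li, Mei and Xia \cite{GLMX26} recently proved exponential decay of truncated correlations away from the transition lines. To our knowledge, the equivalence on the critical line was not known in any dimension $d\ge3$. Our proof needs no information on critical exponents.

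\subsection*{Organization of the paper.}
Section~\ref{sec:prelim} states four propositions and deduces Theorems~\ref{thm:main}, \ref{thm:shift} and \ref{thm:book} from them. The first two are correlation inequalities, proved in Section~\ref{sec:ineq}. The third, on the regularity of $M_\beta$, is proved in Section~\ref{sec:ratio}. The fourth handles case (E) and is proved in Section~\ref{sec:ordered}. Section~\ref{sec:smooth} contains the proof of Theorem~\ref{thm:smooth}.

\section{Preliminaries and the cavity inequality}\label{sec:prelim}

\subsection{Classical inputs.}

A \emph{ferromagnet} is an Ising model on a finite graph with weights $\exp(\sum J_{uv}\sigma_u\sigma_v+\sum g_v\sigma_v)$, where $J_{uv},g_v\ge0$. Spins frozen to $+1$ are encoded as fields. Besides the FKG inequality, we use the following facts.
\begin{itemize}
\item \emph{Griffiths' inequalities} \cite{FV17}: $\av{\sigma_A}\ge0$ and $\av{\sigma_A;\sigma_B}\ge0$. Thus $\av{\sigma_A}$ is non-decreasing in all couplings and fields. In particular $M_\beta$ is positive and non-increasing.
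\item \emph{The GHS inequality} \cite{GHS70}: $\av{\sigma_x;\sigma_y}$ is non-increasing in each field.
\item \emph{Newman's inequality} \cite{New75}: in zero field, $\av{\sigma_A\sigma_y}\le\sum_{x\in A}\av{\sigma_x\sigma_y}\av{\sigma_{A\setminus x}}$.
\end{itemize}

At $\beta_c$, the magnetization at the centre of $\Lambda_n\subset\Z^d$ with plus boundary conditions tends to $0$ as $n\to\infty$ \cite{Yan52,ADS15}. In a fixed box, this magnetization is continuous in $\beta$ and in a uniform field. Griffiths' inequalities therefore give
\begin{equation}\label{eq:cont}
\lim_{(\beta,z)\to(\beta_c,\infty)}M_\beta(z)=0,\qquad
\lim_{(\beta,h)\to(\beta_c,0)}\ \sup_z\, m_{\beta,\beta,h}(z)=0 .
\end{equation}

It also follows that the free and plus states of $\Z^d$ coincide at $\beta_c$. Let $\tau(x)$ be their common value of $\av{\sigma_0\sigma_x}$. Then $\tau(x)\to0$ as $x\to\infty$, and $\sum_x\tau(x)=\infty$ \cite{Sim80,ABF87}. By the Messager--Miracle-Sol\'e inequalities \cite{MMS77}, $\tau$ is non-increasing in each $|x_i|$, and
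\begin{equation}\label{eq:mms}
\tau(y+je_d)\ge\tau(y+je_1)\qquad\text{for }y\in W\text{ with }y_1\ge0,\text{ and }j\ge0 .
\end{equation}

\subsection{Four propositions.}

Our main tool says that replacing the spins outside a region by their true means increases the magnetization inside.

\begin{proposition}[Cavity inequality]\label{prop:cavity}
Let $\av\cdot$ be a ferromagnet, or the plus state of a ferromagnetic model with non-negative fields on a locally finite graph. Let $S$ be a finite set of vertices, and let $t_v\ge\av{\sigma_v}$ for $v\notin S$. Let $\av\cdot^t_S$ be the ferromagnet on $S$ obtained by replacing $\sigma_v$ with the number $t_v$ for each $v\notin S$. Then
\[
\av{\sigma_o}\le\av{\sigma_o}^t_S\qquad\text{for every }o\in S.
\]
\end{proposition}

This is a nonlinear form of the Simon--Lieb inequality \cite{Sim80,Lie80}. For $S=\{o\}$ it is the classical mean-field bound \cite{Tho71}, and bounds by self-consistent fields on larger clusters appear in \cite{Vig85}. Compensating fields on a separating surface are used for a different purpose in \cite{LMX26}.

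The second proposition reduces all correlations to the profile. Inequality \eqref{eq:gauss} is a truncated Gaussian inequality, of the kind discussed in \cite[Chapter~12]{FFS92}. We include a proof.

\begin{proposition}\label{prop:gauss}
In any ferromagnet,
\begin{equation}\label{eq:gauss}
\av{\sigma_A;\sigma_y}\le\sum_{x\in A}\av{\sigma_x;\sigma_y}\av{\sigma_{A\setminus x}} .
\end{equation}
If $\av{\sigma_x}>0$ for all $x\in A$, then $\av{\sigma_A}/\prod_{x\in A}\av{\sigma_x}$ is non-increasing in each field.
\end{proposition}

The third says that a bounded translation of the wall is invisible from far away.

\begin{proposition}\label{prop:ratio}
As $(\beta,z)\to(\beta_c,\infty)$, we have $M_\beta(z+1)/M_\beta(z)\to1$.
\end{proposition}

The last one replaces Theorem~\ref{thm:shift} when there is no field.

\begin{proposition}\label{prop:ordered}
Assume that $(J,0)$ satisfies {\rm(E)} on $\B_N$. For every $\eps\in(0,1)$ there exist $k\ge1$ and $\delta>0$ such that, for $|\beta-\beta_c|\le\delta$ and $z\ge1$,
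\[
m^N_{\beta,J,0}(z)\ge(1-\eps)M_\beta(z+k).
\]
\end{proposition}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:shift} and \ref{thm:book} given the propositions.}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
The upper bound follows from Griffiths' inequalities, and the last sentence follows from \eqref{eq:cont}.

For the lower bound, consider the half-space $\HH-ke_d$ with a plus wall at height $-k$. Apply Proposition~\ref{prop:cavity} with $S=\HH\cap\Lambda_n$, taking $t_v=M_\beta(k-1)$ at height $-1$ and $t_v=1$ elsewhere. Letting $n\to\infty$, we find that for every $b>0$ and $z\ge0$,
\begin{equation}\label{eq:plain}
\beta M_\beta(k-1)\le b\quad\Longrightarrow\quad M_\beta(z+k)\le m_{\beta,\beta,b}(z).
\end{equation}

For a general wall, it suffices to treat $J=0$. The vertices of $W$ are then leaves. Summing out their spins produces a field $b$ at height $1$, with $\tanh b=\tanh\beta\tanh h$. In particular $b\ge\beta M_\beta(k-1)$. For $z\ge1$, \eqref{eq:plain} gives
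\[
m_{\beta,0,h}(z)=m_{\beta,\beta,b}(z-1)\ge M_\beta(z+k-1)\ge M_\beta(z+k).
\]
Finally, $m_{\beta,0,h}(0)\ge\tanh h\ge M_\beta(k-1)\ge M_\beta(k)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:book}]
Raising $h$ to $\infty$ makes the pages independent, which gives the upper bound. Apply Proposition~\ref{prop:gauss} in $\Lambda_n$ between the fields $h$ and $\infty$, and let $n\to\infty$. This gives
\[
\frac{\av{\sigma_A}^N_{\beta,J,h}}{\prod_u\av{\sigma_{A_u}}^\oplus_\beta}\ \ge\ \prod_{x\in A}\frac{m^N_{\beta,J,h}(x_d)}{M_\beta(x_d)} .
\]
There is a $k$ such that $m^N_{\beta,J,h}(z)\ge(1-\frac\eps2)M_\beta(z+k)$ for all $z\ge1$ and all $\beta$ close to $\beta_c$. In case (N), this follows by deleting all pages but one and using Theorem~\ref{thm:shift}. In case (E), it is Proposition~\ref{prop:ordered}. By Proposition~\ref{prop:ratio}, $M_\beta(z+k)\ge(1-\frac\eps2)M_\beta(z)$ for $z\ge L$ and $|\beta-\beta_c|\le\delta$, provided $L$ is large and $\delta$ is small. Each factor on the right is then at least $1-\eps$.
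\end{proof}

\section{Proof of Propositions \ref{prop:cavity} and \ref{prop:gauss}}\label{sec:ineq}

\subsection{Preliminaries.}

We use double random currents \cite{GHS70,Aiz82}, in a form that retains the spins. Fix a ferromagnet $G$ with partition function $Z$. Add a \emph{ghost} vertex $\g$, joined to each $v$ by an edge with coupling $g_v$. Take two configurations $\sigma,\sigma'$ with $\sigma_\g=\sigma'_\g=1$. For an edge $e=uv$, set $\sigma_e:=\sigma_u\sigma_v$ and write
\begin{equation}\label{eq:f}
e^{J_e(\sigma_e+\sigma'_e)}=1+f_e,\qquad f_e=\one[\sigma_e=\sigma'_e]\,\big(\cosh2J_e-1+\sigma_e\sinh2J_e\big).
\end{equation}
Expanding the product over $e$ gives a sum over sets $\omega$ of edges. For a function $F(\sigma,\sigma')$ and a family $\mathcal E$ of such sets, define
\[
[F;\mathcal E]:=Z^{-2}\sum_{\omega\in\mathcal E}\ \sum_{\sigma,\sigma'}F(\sigma,\sigma')\prod_{e\in\omega}f_e .
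\]
With no restriction on $\omega$, we write $[F]$. This is the expectation of $F$ under two independent copies of the model.

Connections and clusters refer to $\omega$, and may use $\g$. Call a polynomial in the spins \emph{positive} if its coefficients are non-negative. The sum of a positive polynomial over all spin values is non-negative. The following properties are read off from \eqref{eq:f}.
\begin{itemize}
\item[(P1)] \emph{Switching.} Only pairs with $\sigma\sigma'$ constant on each cluster contribute. In particular, $\sigma=\sigma'$ on the cluster of $\g$.
\item[(P2)] \emph{Positivity.} The map $\mathcal E\mapsto[\sigma_A\sigma'_B;\mathcal E]$ is a non-negative measure. It charges only those $\omega$ in which every cluster not containing $\g$ meets each of $A$ and $B$ in an even number of points.
\item[(P3)] \emph{Conditioning.} Fix the cluster $C$ of a given vertex. Summing over the edges that do not meet $C$ restores two independent copies of the ferromagnet $G\setminus C$. The latter has no field if $\g\in C$. If $\g\notin C$, $\sigma'|_C=s$ and $\sigma|_C=\pm s$, then summing over the edges inside $C$ gives a positive polynomial $k_C(s)$. It depends only on the couplings inside $C$, and not on the sign $\pm$.
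\end{itemize}

\subsection{Proof of Proposition~\ref{prop:cavity}.}

We first show that central moments alternate in sign. Conditions of this type also appear in Wells' comparison of single-spin measures \cite{MSW22}.

\begin{lemma}[Moment Lemma]\label{lem:moment}
In any ferromagnet, if $\av{\sigma_v}\le t_v\le1$ for all $v$, then for all integers $n_v\ge0$,
\[
\Big\langle\prod_v(t_v-\sigma_v)^{n_v}\Big\rangle\ge0 .
\]
\end{lemma}

\begin{proof}
Since $(t-\sigma)^2=(1-t^2)+2t(t-\sigma)$, we may assume that $n_v\in\{0,1\}$. We argue by induction on the number of factors, for all ferromagnets at once. The empty product equals $1$.

Let $X=\prod_{v\in D}(t_v-\sigma_v)$ and $o\notin D$. By induction $\av X\ge0$, so that
\[
\av{(t_o-\sigma_o)X}\ge\big\langle(\av{\sigma_o}-\sigma_o)X\big\rangle=[(\sigma'_o-\sigma_o)X(\sigma)].
\]
Fix the cluster $C$ of $o$. By (P1), only pairs with $\sigma=-\sigma'$ on $C$ contribute, and in particular $\g\notin C$. By (P3), the contribution of $C$ is a positive multiple of
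\[
\Big(\sum_{s\in\{\pm1\}^C}k_C(s)\,s_o\prod_{v\in D\cap C}(t_v+s_v)\Big)\ \Big\langle\prod_{v\in D\setminus C}(t_v-\sigma_v)\Big\rangle_{G\setminus C}.
\]
The first factor is the sum of a positive polynomial. The second is non-negative by induction, because $\av{\sigma_v}_{G\setminus C}\le\av{\sigma_v}\le t_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cavity}]
By Griffiths' inequalities, we may take $t_v=\av{\sigma_v}$. Since $S$ is finite, the statement for a plus state follows from the finite one by a limit.

Let $\sigma$ be sampled from $G$ and, independently, $\sigma'$ from $\av\cdot^t_S$. The two models have the same couplings on the edges with both endpoints in $S\cup\{\g\}$. Expand these edges, and only these, according to \eqref{eq:f}. Fix the cluster $C\subset S\cup\{\g\}$ of $o$.

In the expectation of $\sigma'_o-\sigma_o$, only pairs with $\sigma'=s$ and $\sigma=-s$ on $C$ contribute, so that $\g\notin C$. An edge $uv$ with $u\in C$ and $v\notin S$ then has weight $\exp(J_{uv}s_u(t_v-\sigma_v))$. The spins of $\sigma'$ in $S\setminus C$ give a positive factor that does not depend on $s$. The contribution of $C$ is thus a positive multiple of
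\[
\sum_{s\in\{\pm1\}^C}k_C(s)\,s_o\,\Big\langle\exp\Big(\sum_{u\in C,\ v\notin S}J_{uv}\,s_u\,(t_v-\sigma_v)\Big)\Big\rangle_{G\setminus C}.
\]
Expand the exponential. The Moment Lemma applies in $G\setminus C$, and shows that the expectation is a positive polynomial in $s$. Hence $\av{\sigma_o}^t_S-\av{\sigma_o}\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gauss}.}

By (P1) and (P2),
\begin{equation}\label{eq:cov}
\av{\sigma_A;\sigma_y}=[\sigma_A(\sigma_y-\sigma'_y)]=[\sigma_A\sigma_y;\,y\ncon\g].
\end{equation}
Fix the cluster $C$ of $\g$, apply Newman's inequality to $\av{\sigma_{A\setminus C}\sigma_y}_{G\setminus C}$, and sum over $C$ again. This gives
\[
\av{\sigma_A;\sigma_y}\le\sum_{x\in A}T_x,\qquad T_x:=[\sigma_{A\setminus x}\,\sigma'_x\sigma'_y;\,y\ncon\g].
\]
Set $B=A\setminus x$. By (P1),
\[
\av{\sigma_B}\av{\sigma_x\sigma_y}-T_x=[\sigma_B\sigma_y\sigma'_x;\,y\con\g]=\av{\sigma_B\sigma_y}\av{\sigma_x}-[\sigma_B\sigma_y\sigma'_x;\,y\ncon\g].
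\]
In the last bracket, (P2) forces $x$ to lie outside the cluster $C'$ of $y$. Fixing $C'$ and using $\av{\sigma_x}_{G\setminus C'}\le\av{\sigma_x}$, we bound this bracket by
\[
\av{\sigma_x}\,[\sigma_B\sigma_y;\,y\ncon\g]=\av{\sigma_x}\av{\sigma_B;\sigma_y},
\]
where the equality is \eqref{eq:cov}. Therefore $T_x\le\av{\sigma_B}\av{\sigma_x;\sigma_y}$, which proves \eqref{eq:gauss}.

Since $\av{\sigma_{A\setminus x}}\av{\sigma_x}\le\av{\sigma_A}$, inequality \eqref{eq:gauss} implies
\[
\partial_{g_y}\log\av{\sigma_A}\le\sum_{x\in A}\partial_{g_y}\log\av{\sigma_x}.
\]
This is the second claim.\qed

\section{Proof of Proposition \ref{prop:ratio}}\label{sec:ratio}

We use a second moment argument spread over many scales, as in \cite{AD21}. The bound \eqref{eq:two} below is a finite-graph version of \cite[Proposition~A.3]{AD21}.

\begin{lemma}[Second Moment Lemma]\label{lem:second}
In any ferromagnet, for every vertex $x$ and all weights $\lambda_y\ge0$,
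\[
\Big(\sum_y\lambda_y\av{\sigma_x\sigma_y}\av{\sigma_y}\Big)^2\le2\av{\sigma_x}\sum_{y,w}\lambda_y\lambda_w\av{\sigma_x\sigma_y}\av{\sigma_y\sigma_w}\av{\sigma_w}.
\]
\end{lemma}

\begin{proof}
The measure $[\sigma_x;\cdot\,]$ has total mass $\av{\sigma_x}$. By (P1) and (P2), $[\sigma_x;y\con\g]=\av{\sigma_x\sigma_y}\av{\sigma_y}$. The lemma therefore follows from the Cauchy--Schwarz inequality for $\sum_y\lambda_y\one[y\con\g]$, once we show that
\begin{equation}\label{eq:two}
[\sigma_x;\,y\con\g,\ w\con\g]\le\av{\sigma_y\sigma_w}\big(\av{\sigma_x\sigma_y}\av{\sigma_w}+\av{\sigma_x\sigma_w}\av{\sigma_y}\big).
\end{equation}

Let $\E$ denote the average over the cluster $C$ of $w$ under the probability measure $[1;\cdot\,]$. Set
\[
a:=\av{\sigma_x\sigma_y}_{G\setminus C}\,\one[x,y\notin C],\qquad b:=\av{\sigma_y}_{G\setminus C}\,\one[y\notin C].
\]
Then $0\le a\le a_0:=\av{\sigma_x\sigma_y}$ and $0\le b\le b_0:=\av{\sigma_y}$. Moreover, $b=0$ if $\g\in C$. By (P1)--(P3), the left-hand side of \eqref{eq:two} equals
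\[
[\sigma_x\sigma_y\sigma'_y;\,w\con\g]=a_0b_0-\E[ab]\le b_0\,\E[a_0-a]+a_0\,\E[b_0-b].
\]
The same properties give
\begin{align*}
\E[a_0-a]&=[\sigma_x\sigma_y;\,x\con w]=\av{\sigma_x\sigma_w}\av{\sigma_y\sigma_w},\\
\E[b_0-b]&=[\sigma_y;\,y\con w]=\av{\sigma_y\sigma_w}\av{\sigma_w}.
\end{align*}
This proves \eqref{eq:two}.
\end{proof}

\begin{lemma}[Test Function Lemma]\label{lem:test}
For every $\eps>0$ there is a non-zero, finitely supported function $\mu\ge0$ on $\{y\in\Z^d:y_d\le-1\}$ such that
\[
2\sum_{y,w}\mu(y)\mu(w)\,\tau(y)\,\tau(w-y)\le(1+\eps)\Big(\sum_y\mu(y)\tau(y)\Big)^2 .
\]
\end{lemma}

\begin{proof}
Set $Q_R:=\{y\in\Lambda_R:y_d\le-1\}$ and
\[
P_j(R):=\sum_{y\in W\cap\Lambda_R}\tau(y+je_d),\qquad\chi_R:=\sum_{y\in Q_R}\tau(y)=\sum_{j=1}^RP_j(R).
\]
The $2(d-1)$ sets $\{\pm y_i\ge j\}$ cover $W\setminus\Lambda_{j-1}$. By \eqref{eq:mms} and symmetry, for $j\ge1$,
\[
P_j(R)\ge\sum_{y\in W\cap\Lambda_R,\ y_1\ge j}\tau(y)\ge\frac1{2d}\big(P_0(R)-(2j)^{d-1}\big).
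\]
The sum $P_0(R)+2\chi_R=\sum_{\Lambda_R}\tau$ diverges, so the case $j=1$ shows that $\chi_R\to\infty$. Summing over $j\le n$, for an arbitrary fixed $n$, then shows that $P_0(R)/\chi_R\to0$.

Define $u_R(y):=\chi_R^{-1}\sum_{w\in Q_R}\tau(w-y)$. Since $\tau$ is non-increasing in the absolute value of each coordinate, for $R$ large we have
\[
u_R\le2+\frac{P_0(R)}{\chi_R}\le3,\qquad\text{and}\qquad u_R(y)\le1+|y_d|\frac{P_0(R)}{\chi_R}\quad\text{if }y_d\le-1 .
\]
For fixed $R$, $u_R(y)\to0$ as $y\to\infty$. Finally, the probability measure $\nu_R:=\tau\one_{Q_R}/\chi_R$ escapes to infinity as $R\to\infty$.

We may therefore choose large radii $R_1<\dots<R_n$, one after the other, such that for $i<j$,
\[
\nu_{R_i}(u_{R_j})\le1+\tfrac\eps4,\qquad\nu_{R_j}(u_{R_i})\le\tfrac\eps4 .
\]
Let $\mu:=\sum_i\one_{Q_{R_i}}/\chi_{R_i}$. Then $\sum_y\mu(y)\tau(y)=n$, and the left-hand side in the statement equals
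\[
2\sum_{i,j}\nu_{R_i}(u_{R_j})\le(1+\tfrac\eps2)n^2+6n .
\]
It remains to take $n\ge12/\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Fix $\eps$ and $\mu$ as in Lemma~\ref{lem:test}, and let $x$ have height $z+1$, with $z$ large. Lemma~\ref{lem:second} passes to the limit $\av\cdot^\oplus_\beta$ for finitely supported weights. Apply it with
\[
\lambda_{x+y}:=\mu(y)\frac{M_\beta(z)}{M_\beta(z+1+y_d)}\le\mu(y).
\]
Writing $K(y,w):=\av{\sigma_{x+y}\sigma_{x+w}}^\oplus_\beta$, we obtain
\[
\frac{M_\beta(z+1)}{M_\beta(z)}\ge\frac{\big(\sum_y\mu(y)K(0,y)\big)^2}{2\sum_{y,w}\mu(y)\mu(w)K(0,y)K(y,w)} .
\]
For $z\ge n$ and $y,w\in\Lambda_n$, $K(y,w)$ lies between the two-point functions of $\Lambda_n$ with free and with plus boundary conditions. Hence $K(y,w)\to\tau(w-y)$ as $(\beta,z)\to(\beta_c,\infty)$. The lower limit of the ratio is thus at least $1/(1+\eps)$. The ratio is at most $1$ and $\eps$ is arbitrary, so the claim follows.
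\end{proof}

\section{Proof of Proposition \ref{prop:ordered}}\label{sec:ordered}

The idea is to spend the coupling $\beta_0$ on ordering the wall. The remaining coupling $\beta-\beta_0$ then acts as a field on the neighbours of the ordered cluster.

\subsection{Walls with an inhomogeneous field.}

For $D\subset W$, let $\psi^a_D(x)$ be the magnetization at $x$ in the plus state on $\HH$ with all couplings equal to $\beta$, a field $a$ on $D$, and no field elsewhere. Let $D^R$ be the set of vertices of $W$ within graph distance $R$ of $D$. The first lemma is a differential comparison in the style of Aizenman and Grimmett \cite{AG91}.

\begin{lemma}[Spreading Lemma]\label{lem:spread}
For every $a\in(0,1]$ and $R\ge1$ there exists $b>0$ such that $\psi^a_D\ge\psi^b_{D^R}$ for all $D\subset W$ and all $\beta\in[\beta_c/2,2\beta_c]$.
\end{lemma}

\begin{proof}
Comparing with plus boundary conditions on $\Lambda_n$ shows that $\psi^a_D=\lim_n\psi^a_{D\cup(W\setminus\Lambda_n)}$. We may thus assume that $W\setminus D$ is finite. We work in a box $\Lambda_n$ with $W\setminus D\subset\Lambda_{n-1}$, with plus boundary conditions and arbitrary fields in $[0,1]$ on $W$.

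Let $y,w$ be neighbours in the box. Freezing all other spins to $+1$ and using GHS gives $\av{\sigma_y;\sigma_w}\ge c$, with $c=c(d)\in(0,1)$. Conditioning on $\sigma_y$ and using FKG gives
\[
\av{\sigma_x;\sigma_w}\ge\frac{\av{\sigma_x;\sigma_y}\av{\sigma_y;\sigma_w}}{\av{\sigma_y;\sigma_y}}\ge c\,\av{\sigma_x;\sigma_y}.
\]
Each vertex of $D^R\cap\Lambda_n$ is joined to $D$ by a path of length at most $R$ inside the box. Hence
\[
\sum_{y\in D^R}\av{\sigma_x;\sigma_y}\le c^{-R}(2R+1)^d\sum_{y\in D}\av{\sigma_x;\sigma_y}.
\]
Set $b:=ac^R(2R+1)^{-d}$. Then $\av{\sigma_x}$ is non-increasing along the path of fields $(1-s)a\one_D+sb\one_{D^R}$, $s\in[0,1]$. Let $n\to\infty$.
\end{proof}

The second lemma is the standard sampling bound for submodular functions. It requires no independence.

\begin{lemma}[Averaging Lemma]\label{lem:average}
Let $D\subset W$ be random, with $\mathbb P[y\in D]\ge1-\eps$ for all $y\in W$. Then $\E[\psi^b_D(x)]\ge(1-\eps)\psi^b_W(x)$.
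\end{lemma}

\begin{proof}
It suffices to prove this in a finite box. Enumerate its wall vertices as $y_1,\dots,y_\ell$, and set $Y_i:=\{y_1,\dots,y_i\}$. Let $F(D)$ be the magnetization at $x$ with a field $b$ on $D$. By GHS, for $y\notin D'\supset D$ we have $F(D\cup y)-F(D)\ge F(D'\cup y)-F(D')\ge0$. Adding the points of $D$ in order, we get
\[
F(D)\ge F(\emptyset)+\sum_i\one[y_i\in D]\,\big(F(Y_i)-F(Y_{i-1})\big).
\]
Take expectations and use $F(\emptyset)\ge0$.
\end{proof}

\begin{remark}
Let $D$ be a stationary, ergodic, almost surely non-empty subset of $W$. The two lemmas, \eqref{eq:plain} and Proposition~\ref{prop:ratio} give $\E[\psi^a_D(x)]/M_\beta(x_d)\to1$ as $(\beta,x_d)\to(\beta_c,\infty)$. By Proposition~\ref{prop:gauss}, each correlation of a fixed number of spins, divided by its plus wall value, then tends to $1$ in probability.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:ordered}.}

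Let $\beta_0$ be given by (E). Increasing it if necessary, we assume that $\beta_0\ge\beta_c/2$. Let $\HH'$ be the set of vertices of the first page with height at least $1$, and let $W'$ be its bottom layer. We identify $(\HH',W')$ with $(\HH,W)$ when using the notation $\psi$.

\medskip\noindent\emph{Choice of the constants.}
Let $\phi$ be the wired random-cluster measure on $\B_N$ associated with the couplings $(\beta_0,J)$; see \cite{Gri06} for the standard facts used below. It is invariant and ergodic under translations along the wall. For $y\in W'$,
\[
\phi[y\con\infty]=m^N_{\beta_0,J,0}(1)\ge\tanh\beta_0\cdot m^N_{\beta_0,J,0}(0)>0 .
\]
We can therefore fix $R$ such that, for every $y\in W'$,
\begin{equation}\label{eq:dense}
\phi[\text{some vertex of $W'$ within distance $R$ of $y$ is connected to }\infty]\ge1-\eps .
\end{equation}

Set $t:=1-\beta_0/\beta$. By \eqref{eq:cont}, there exists $a\in(0,1]$ such that, for all $\beta$ close enough to $\beta_c$,
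\begin{equation}\label{eq:small}
\sup_v\psi^a_{W'}(v)\le t .
\end{equation}
Let $b$ be given by the Spreading Lemma. Using \eqref{eq:cont} again, fix $k$ and $\delta<\beta_c-\beta_0$ such that \eqref{eq:small} and $\beta M_\beta(k-1)\le b$ hold for $|\beta-\beta_c|\le\delta$.

\medskip\noindent\emph{Revealing the ordered cluster.}
Consider $\av\cdot^N_{n,\beta,J,0}$. Replace each edge not contained in $W$ by two parallel edges: an \emph{old} one with coupling $\beta_0$, and a \emph{new} one with coupling $\beta-\beta_0=\beta t$. The edges of $W$ are declared old. The spin measure is unchanged.

In the Edwards--Sokal coupling on this multigraph, let $\mathcal C$ be the set of vertices that lie outside $\Lambda_n$ or are joined to its complement by open old edges. Set $D:=\mathcal C\cap W'$. Given the new edges, the old ones form a random-cluster configuration with couplings $(\beta_0,J)$ and additional wirings. Their law thus dominates $\phi$, and \eqref{eq:dense} gives
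\begin{equation}\label{eq:marginal}
\mathbb P[y\in D^R]\ge1-\eps\qquad\text{for every }y\in W'.
\end{equation}

Given $\mathcal C$, the spins in $\mathcal C$ equal $+1$, and the old edges leaving $\mathcal C$ are closed. The other spins form a ferromagnet with the original couplings, in which each new edge to $\mathcal C$ acts as a field $\beta t$.

\medskip\noindent\emph{Comparison with a half-space.}
Fix $x\in\HH'$ of height $z$. We claim that
\begin{equation}\label{eq:claim}
\E[\sigma_x\mid\mathcal C]\ge\psi^a_D(x).
\end{equation}
This is clear if $x\in\mathcal C$. Otherwise $x$ belongs to the finite set $S:=\HH'\setminus\mathcal C$. Delete all edges that are not contained in $\HH'$. By Griffiths' inequalities, the left-hand side of \eqref{eq:claim} is at least the magnetization at $x$ in the model on $S$ in which each spin of $\HH'\setminus S$ is replaced by $t$.

On the other hand, the model defining $\psi^a_D$ has no field on $S$, and all its magnetizations are at most $t$ by \eqref{eq:small}. Proposition~\ref{prop:cavity}, applied to this model, gives \eqref{eq:claim}.

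We now use, in this order, \eqref{eq:claim}, the Spreading Lemma, the Averaging Lemma with \eqref{eq:marginal}, and \eqref{eq:plain}:
\[
\av{\sigma_x}^N_{n,\beta,J,0}\ge\E[\psi^a_D(x)]\ge\E[\psi^b_{D^R}(x)]\ge(1-\eps)\psi^b_{W'}(x)\ge(1-\eps)M_\beta(z-1+k).
\]
The constants do not depend on $n$. Letting $n\to\infty$ and using that $M_\beta$ is non-increasing completes the proof.\qed

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

Write $\av\cdot_\beta:=\av\cdot_{\beta,J,h}$, and take $k$ as in Theorem~\ref{thm:shift} for the field $h/2$ and all $\beta$ close to $\beta_c$.

\medskip\noindent\emph{Proof of (i).}
Let $x=ze_d$. By GHS in finite volume and Fatou's lemma,
\[
\frac h2\sum_{y\in W}\av{\sigma_x;\sigma_y}_\beta\le m_{\beta,J,h}(z)-m_{\beta,J,h/2}(z)\le M_\beta(z)-M_\beta(z+k).
\]
By translation invariance, the sum on the left equals the sum of $\av{\sigma_0;\sigma_v}_\beta$ over all $v$ of height $z$. Summing over $z\ge L$ and telescoping gives
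\begin{equation}\label{eq:vertical}
\sum_{v:\ v_d\ge L}\av{\sigma_0;\sigma_v}_\beta\le\frac{2k}h\,M_\beta(L).
\end{equation}
The case $L=0$ is (i).

\medskip\noindent\emph{Proof of (ii).}
We first control the horizontal tails. Let $\av\cdot^f_{R,\beta,J,h}$ be the measure on $\HH\cap\Lambda_R$ with free boundary conditions, and let $x\in\HH\cap\Lambda_R$. Switching off the field on $W\setminus\Lambda_R$ leaves the magnetization at $x$ between its free and plus values in $\Lambda_R$. Using GHS twice, we get
\begin{equation}\label{eq:horizontal}
h\sum_{y\in W\setminus\Lambda_R}\av{\sigma_x;\sigma_y}_\beta\le\av{\sigma_x}_{R,\beta,J,h}-\av{\sigma_x}^f_{R,\beta,J,h}\le\av{\sigma_x}_{R,\beta,J,0}.
\end{equation}
By hypothesis and Griffiths' inequalities, $\av{\sigma_x}_{\beta_c,J,0}=0$ for all $x$. The right-hand side of \eqref{eq:horizontal} thus tends to $0$ as $(\beta,R)\to(\beta_c,\infty)$. This has two consequences.

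First, together with \eqref{eq:vertical} and \eqref{eq:cont}, it shows that for every $\eps>0$ there is a finite set $F$ such that
\begin{equation}\label{eq:tight}
\sum_{v\notin F}\av{\sigma_0;\sigma_v}_\beta\le\eps\qquad\text{for all $\beta$ close enough to }\beta_c .
\end{equation}

Second, each $\av{\sigma_A}_\beta$ is continuous at $\beta_c$. Indeed, it lies between its free and plus values in $\Lambda_R$, which are continuous in $\beta$. Integrating \eqref{eq:gauss} over the boundary fields bounds their difference by the sum over $x\in A$ of the differences in \eqref{eq:horizontal}.

The derivative of $\av{\sigma_0}_{n,\beta,J,h}$ in $\beta$ is the sum, over edges $uv\not\subset W$, of $\av{\sigma_0;\sigma_u\sigma_v}_{n,\beta,J,h}$. By \eqref{eq:gauss} and GHS,
\[
0\le\av{\sigma_0;\sigma_u\sigma_v}_{n,\beta,J,h}\le\av{\sigma_0;\sigma_u}_\beta+\av{\sigma_0;\sigma_v}_\beta .
\]
By (i) and dominated convergence, for $\beta$ close to $\beta_c$,
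\[
m_{\beta,J,h}(0)-m_{\beta_c,J,h}(0)=\int_{\beta_c}^\beta\sum_{uv\not\subset W}\av{\sigma_0;\sigma_u\sigma_v}_s\,ds .
\]
Each term of the sum is continuous at $s=\beta_c$, and the tails are uniformly small by \eqref{eq:tight}. The integrand is therefore continuous at $\beta_c$, which proves (ii).\qed

\end{document}
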